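# A short proof of well-posedness and relaxation for the quantum Liouville–BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méhats and Pinaud proved that the quantum Liouville–BGK equation on the circle has global classical solutions. They also proved regularity of the chemical potential, and convergence to equilibrium for data close to equilibrium. We give a short, self-contained proof of all three theorems. The main point is that the quantum Maxwellian is a locally Lipschitz function of its density, so existence follows from the contraction principle. This also gives uniqueness, which was left open. A time-reversal argument gives convergence to equilibrium with no smallness assumption.

## 1. Introduction

### 1.1 Setting and results

Let $\mathbb T=\mathbb R/\mathbb Z$, let $H=-d^2/dx^2$ on $L^2(\mathbb T)$, and let $\Lambda=(1+H)^{1/2}$. The periodic Sobolev space $\mathrm H^s$ has norm $\|\Lambda^su\|_2$. We write $\mathcal J_1$ and $\mathcal J_2$ for the trace and Hilbert–Schmidt classes.

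Let $\mathcal E$ and $\mathcal H$ be the Banach spaces of operators $\Lambda^{-1}X\Lambda^{-1}$ and $\Lambda^{-2}X\Lambda^{-2}$ respectively, with $X=X^*\in\mathcal J_1$, normed by $\|X\|_{\mathcal J_1}$. Let $\mathcal E_+=\{\rho\in\mathcal E:\rho\ge0\}$. The density $n[\rho]$ is defined by $\operatorname{Tr}(\chi\rho)=\int\chi\, n[\rho]$ for all $\chi\in L^\infty$. On $\mathcal E_+$ the free energy is
$$F(\rho)=\operatorname{Tr}\beta(\rho)+E(\rho),\qquad \beta(y)=y\log y-y,\qquad E(\rho)=\operatorname{Tr}\big(\sqrt H\rho\sqrt H\big).$$

**Theorem 1 (moment problem).** Let $n\in\mathrm H^1$ with $n\ge\underline n>0$. Put
$$\mathfrak h=1+\beta(\|n\|_1)+\|\sqrt n\|_{\mathrm H^1}^2,\qquad \kappa=\mathfrak h/\underline n .$$

(a) $F$ has a unique minimizer $M[n]$ on $\{\rho\in\mathcal E_+:n[\rho]=n\}$. It equals $e^{-(H+A)}$ for a unique real $A\in\mathrm H^{-1}$, and $\|A\|_{\mathrm H^{-1}}\le C\kappa$.

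(b) If $n_j\ge1/R$ and $\|n_j\|_{\mathrm H^1}\le R$ for $j=1,2$, then
$$\|M[n_1]-M[n_2]\|_{\mathcal E}\le C_R\|n_1-n_2\|_{\mathrm H^1}.$$

(c) If $n''\in W^{k,r}(0,1)$, with $k\in\mathbb N_0$ and $1\le r\le\infty$, then $A\in W^{k,r}(0,1)$. For $k=0$ and $r=2$,
$$\|A\|_2\le\underline n^{-1}\big(\kappa\|n''\|_2+e^{C\kappa^4}\big).$$

Here $C$ is an absolute constant.

Fix $\tau>0$ and put $\Phi(\rho)=M[n[\rho]]$. The quantum Liouville–BGK equation, which arises in the theory of Degond and Ringhofer [DR], is
$$\partial_t\varrho=-i[H,\varrho]+\tau^{-1}\big(\Phi(\varrho)-\varrho\big),\qquad\varrho(0)=\varrho^0. \tag{1}$$
The maps $U_t\rho=e^{-itH}\rho\, e^{itH}$ form a strongly continuous group of isometries of $\mathcal J_1$, $\mathcal E$ and $\mathcal H$. A *classical solution* of (1) is $C^1$ in $\mathcal J_1$ and continuous in the domain of the generator $-i[H,\cdot]$ of this group on $\mathcal J_1$. A *mild solution* is a continuous path in $\mathcal E_+$, with everywhere positive density, such that
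$$\varrho(t)=e^{-t/\tau}U_t\varrho^0+\frac1\tau\int_0^te^{-(t-s)/\tau}U_{t-s}\Phi(\varrho(s))\,ds. \tag{2}$$
By Duhamel's formula, a classical solution that is continuous in $\mathcal E_+$ is mild.

**Theorem 2 (well-posedness).** Let $\varrho^0\in\mathcal E_+$ with $n[\varrho^0]>0$. There is a unique mild solution, and it exists for all $t\ge0$. If $\varrho^0\in\mathcal H$, it is classical and
$$\varrho\in C([0,\infty);\mathcal H)\cap C^1([0,\infty);\mathcal J_1).$$

**Theorem 3 (relaxation).** Let $m=\operatorname{Tr}\varrho^0$. As $t\to\infty$, the solution of Theorem 2 converges in $\mathcal J_1$ to $\varrho_g=m\,e^{-H}/\operatorname{Tr}e^{-H}$, the unique minimizer of $F$ with trace $m$.

### 1.2 Previous results

Existence and characterization of the minimizer in Theorem 1(a) are due to Méhats and Pinaud [MP1]. Sutter et al. [S+] proved a many-body version by convex analysis. Relying on [MP1], Méhats and Pinaud proved the following in [MP2].

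- Their Theorem 3.1 is Theorem 1(c). Their $L^2$ bound follows from ours, because their quantities satisfy $\mathfrak H_0=\mathfrak h$ and $\mathfrak H_1\ge\kappa$.
- Their Theorem 3.2 is the existence of a classical solution as in Theorem 2. It assumes that $0\le\varrho^0=f(H)+\delta\rho\in\mathcal H$, with $n[f(H)]\ge\gamma$ and $\operatorname{Tr}(\Lambda|\delta\rho|\Lambda)<\gamma/2$. Then $\|n[\delta\rho]\|_\infty<\gamma$ by (3) below, so $n[\varrho^0]>0$.
- Their Theorem 3.3 is Theorem 3 for solutions in that class, assuming also that $F(\varrho^0)-F(\varrho_g)$ is small.

I know of no other proof of these three theorems, and of no uniqueness theorem for (1). Related work treats the drift-diffusion model [P], other moment problems [DP], numerical schemes [PP], and stability of the density-to-potential map for ground states [CL].

### 1.3 What is new

The existence proof in [MP2] obtains a Hölder bound of exponent $1/8$ for $\Phi$ from a refined Klein inequality. It then needs an approximating sequence, time-regularity estimates, compactness, and identification of the limit. We replace all of this by Lemmas 4 and 5 and a contraction.

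The convergence proof in [MP2] needs a regularized entropy identity, resolvent convergence, and the analysis of a limiting evolution with an $\mathrm H^{-1}$ potential. We use Jensen's inequality, the fact that Maxwellians are real, and a Wronskian identity.

The new statements are Theorem 1(b), uniqueness, the treatment of all finite-energy data with positive density, and the removal of smallness in Theorem 3.

We use no result of [MP1] or [MP2]. From [MP2] we keep several ideas, which we prove again: the form bound (4), the formula (12), the linear bound (15), and the use of entropy dissipation. Beyond textbook facts, our only input is the following classical inequality.

**Lieb–Thirring trace inequality** ([LT], see also [A]). If $X,Y$ are bounded nonnegative operators and $q\ge1$, then $\operatorname{Tr}(YXY)^q\le\operatorname{Tr}(Y^qX^qY^q)$.

**Remark on norms.** In [MP2] the norms of $\mathcal E$ ($s=1$) and $\mathcal H$ ($s=2$) are written $\operatorname{Tr}|\rho|+\operatorname{Tr}(H^{s/2}|\rho|H^{s/2})$. On nonnegative operators this is equivalent to our norm. On signed operators it violates the triangle inequality. Indeed, let $P_u=u\,(u,\cdot)$ and $u_\pm=1\pm k^{-s}e^{2\pi ikx}$. The expression stays bounded on $P_{u_\pm}$ as $k\to\infty$, but has order $k^s$ on $P_{u_+}-P_{u_-}$.

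Continuity in the Banach space $\mathcal H$ must therefore refer to a true norm extending the given one from nonnegative operators. Ours is the strongest such norm, up to equivalence: every $\rho$ is a difference of two nonnegative operators whose norms add up to that of $\rho$.

## 2. Maxwellians and relative entropy

We use throughout that
$$\|u\|_\infty^2\le\|u\|_2^2+2\|u\|_2\|u'\|_2\le2\|u\|_{\mathrm H^1}^2, \tag{3}$$
so that $\mathrm H^1$ is an algebra. Diagonalizing $\Lambda\rho\Lambda$ writes any $\rho\in\mathcal E$ as $\sum_i\pm P_{u_i}$ with $\sum_i\|u_i\|_{\mathrm H^1}^2=\|\rho\|_{\mathcal E}$. Hence $\|n[\rho]\|_{\mathrm H^1}\le C\|\rho\|_{\mathcal E}$.

All potentials are real. If $\|A\|_{\mathrm H^{-1}}\le a$, then
$$|\langle A,|u|^2\rangle|\le Ca\|u\|_2^{1/2}\|u\|_{\mathrm H^1}^{3/2}\le\tfrac12\|u\|_{\mathrm H^1}^2+Ca^4\|u\|_2^2 .$$
Thus the form $Q_A(u,v)=(u',v')+\langle A,\bar uv\rangle$ on $\mathrm H^1$ defines a self-adjoint operator $H_A=H+A$ with compact resolvent, and
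$$H_A+b\ge\tfrac12\Lambda^2,\qquad b=1+Ca^4. \tag{4}$$
This operator is *real*, meaning that it commutes with complex conjugation. Let $(\phi_p)_{p\ge1}$ be a real orthonormal eigenbasis with nondecreasing eigenvalues $\mu_p$. Put $w_p=e^{-\mu_p}$ and $x_p=\mu_p+b$. By (4) and the min–max principle, $x_p\ge cp^2$, and
$$\|\phi_p\|_{\mathrm H^1}^2\le2x_p,\qquad\sum_pw_px_p^N\le C_Ne^b\quad(N\ge0). \tag{5}$$
So $M_A:=e^{-H_A}$ belongs to $\mathcal E_+$, with norm at most $Ce^b$. Write $n_A=n[M_A]$ and $Z(A)=\operatorname{Tr}M_A$.

For real $u,v\in D(H_A)$ we have the Wronskian identity
$$(uv'-u'v)'=v\,H_Au-u\,H_Av \tag{6}$$
in distributions. To see it, compute $Q_A(u,\chi v)-Q_A(v,\chi u)$ for a test function $\chi$; the terms containing $A$ cancel.

Let $\rho\in\mathcal E_+$ have an orthonormal eigenbasis $(u_i)$ with eigenvalues $r_i$. Its relative entropy with respect to $M_A$ is
$$S(\rho|M_A):=\sum_{i,p}|(u_i,\phi_p)|^2\Big(r_i\log\frac{r_i}{w_p}-r_i+w_p\Big)=F(\rho)+\langle A,n[\rho]\rangle+Z(A). \tag{7}$$
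The equality follows from $\sum_p\mu_p|(u_i,\phi_p)|^2=Q_A(u_i,u_i)$, valid when $r_i>0$. The summands are nonnegative, and $\beta(r_i)\le0$ for all but finitely many $i$. Hence both sides are finite and $\sum_ir_i|\log r_i|<\infty$.

The scalar inequality $r\log(r/w)-r+w\ge(\sqrt r-\sqrt w)^2$ gives Klein's inequality in the form
$$S(\rho|M_A)\ge\big\|\sqrt\rho-\sqrt{M_A}\big\|_{\mathcal J_2}^2 . \tag{8}$$
The computation (7), with $H/2$ in place of $H_A$, also gives
$$E(\rho)\le2F(\rho)+2\operatorname{Tr}e^{-H/2}. \tag{9}$$
Since $S(M_A|M_A)=0$, we can rewrite (7) as
$$S(\rho|M_A)=F(\rho)-F(M_A)+\langle A,n[\rho]-n_A\rangle. \tag{10}$$
By (8) and (10), $M_A$ is the unique minimizer of $F$ with density $n_A$. Taking $A$ constant shows that $\varrho_g$ is the unique minimizer with trace $m$.

## 3. The Maxwellian is Lipschitz in its density

We bound the relative entropy of two Maxwellians from below and from above.

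**Lemma 4.** If $A$ and $B$ have $\mathrm H^{-1}$ norm at most $a$, then
$$C_a^{-1}\|M_A-M_B\|_{\mathcal E}^2\le S(M_A|M_B)+S(M_B|M_A)=\langle B-A,n_A-n_B\rangle .$$

*Proof.* The equality follows from (10). Let $K=H_A+b$ and $L=H_B+b$, with eigenpairs $(x_p,\phi_p)$ and $(y_q,\psi_q)$. Define $G$ by its matrix elements
$$(\phi_p,G\psi_q)=\frac{x_py_q}{\sqrt{x_p}+\sqrt{y_q}}\,(e^{-x_p}-e^{-y_q})\,(\phi_p,\psi_q).$$
For $0<x\le y=x+d$, the bound $1-e^{-d}\le\min(1,d)$ gives
$$\frac{x^2y^2(e^{-x}-e^{-y})}{(\sqrt x+\sqrt y)^2}\le x^2e^{-x}(x+d)(1-e^{-d})\le x^2(x+1)e^{-x}d\le2(y-x).$$
By symmetry in $x,y$ and the definition (7),
$$\|G\|_{\mathcal J_2}^2\le2\sum_{p,q}(y_q-x_p)(e^{-x_p}-e^{-y_q})|(\phi_p,\psi_q)|^2=2e^{-b}\big(S(M_A|M_B)+S(M_B|M_A)\big).$$
Comparing matrix elements shows that
$$M_A-M_B=e^b\,K^{-1/2}\big(K^{-1/2}G+GL^{-1/2}\big)L^{-1/2}.$$
By (4), $\|\Lambda K^{-1/2}\|\le\sqrt2$. Hence $\|K^{-1/2}\|_{\mathcal J_2}\le\sqrt2\|\Lambda^{-1}\|_{\mathcal J_2}<\infty$. The same holds for $L$. Therefore $\|\Lambda(M_A-M_B)\Lambda\|_{\mathcal J_1}\le Ce^b\|G\|_{\mathcal J_2}$. ∎

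**Lemma 5.** If $n_B=g^2n_A$ with $0<g\in\mathrm H^1$, then
$$S(M_B|M_A)\le\int n_A\big(g'^2+g^2\log g^2-g^2+1\big)\le\int n_A\big(g'^2+(g^2-1)^2\big).$$

*Proof.* The trial state $\rho=gM_Ag=\sum_pw_pP_{g\phi_p}$ lies in $\mathcal E_+$ and has density $n_B$. So $F(M_B)\le F(\rho)$, and (7) gives $S(M_B|M_A)\le S(\rho|M_A)$.

For the energy of $\rho$ we use the IMS localization identity
$$Q_A(g\phi_p,g\phi_p)=Q_A(\phi_p,g^2\phi_p)+\int g'^2\phi_p^2,$$
which is checked by expanding the derivatives. It gives
$$E(\rho)+\langle A,n[\rho]\rangle=\sum_pw_p\mu_p\int g^2\phi_p^2+\int n_Ag'^2 .$$

For the entropy, the Lieb–Thirring trace inequality gives
$$\operatorname{Tr}\rho^q\le\sum_p\int(w_pg^2)^q\phi_p^2\qquad(q\ge1),$$
with equality at $q=1$. We compare the right derivatives at $q=1$. Termwise differentiation is justified by dominated convergence, since $\operatorname{Tr}|\rho\log\rho|$ and $\sum_pw_p|\mu_p|$ are finite and $\log g$ is bounded. The result is a logarithmic trace inequality of Hiai–Petz type [HP]:
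$$\operatorname{Tr}(\rho\log\rho)\le-\sum_pw_p\mu_p\int g^2\phi_p^2+\int n_A\,g^2\log g^2 .$$

Insert the energy and the entropy in (7). The sums containing $\mu_p$ cancel, and $Z(A)-\operatorname{Tr}\rho=\int n_A(1-g^2)$. This proves the first inequality. The second follows from $\log y\le y-1$. ∎

**Proof of Theorem 1(a).** We use convex duality, as in density functional theory [L, S+]. Note first that
$$\mathfrak h\ge\|n\|_1\ge\underline n,\qquad\mathfrak h\ge\tfrac12,\qquad\text{hence}\qquad\kappa\ge1,\qquad1/\underline n\le2\kappa. \tag{11}$$
By (7) and (8),
$$J(A):=Z(A)+\langle A,n\rangle=\max_{\rho\in\mathcal E_+}\big(\langle A,n-n[\rho]\rangle-F(\rho)\big).$$
So $J$ is weakly lower semicontinuous on $\mathrm H^{-1}$.

Let $\psi$ be real with $\|\psi\|_{\mathrm H^1}\le\underline n/4$. By (3), $\nu=n-\psi$ lies between $n/2$ and $3n/2$. The rank-one operator $P_{\sqrt\nu}$ has density $\nu$, and
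$$F(P_{\sqrt\nu})=\beta(\|\nu\|_1)+\int\frac{\nu'^2}{4\nu}\le\beta(\|\nu\|_1)+\int\frac{n'^2+\psi'^2}{n}\le C\mathfrak h .$$
Thus $J(A)\ge\langle A,\psi\rangle-C\mathfrak h$. Maximizing over $\psi$ gives
$$J(A)\ge\tfrac14\underline n\,\|A\|_{\mathrm H^{-1}}-C\mathfrak h .$$
Hence $J$ has a minimizer $A$, and $J(A)\le J(0)=\operatorname{Tr}e^{-H}$ yields $\|A\|_{\mathrm H^{-1}}\le C\kappa$.

Let $B=A+tV$ with $V\in\mathrm H^{-1}$. By (7) and $J(A)\le J(B)$,
$$0\le S(M_B|M_A)=Z(A)-Z(B)-t\langle V,n_B\rangle\le t\langle V,n-n_B\rangle .$$
By Lemma 4, $n_B\to n_A$ in $\mathrm H^1$ as $t\to0$. Using both signs of $t$, we get $\langle V,n-n_A\rangle=0$ for every $V$. So $n_A=n$, and $M_A$ is the unique minimizer by Section 2. Finally, $M_A$ determines $Q_A$, and hence $A$. ∎

**Proof of Theorem 1(b).** By (a), both potentials have $\mathrm H^{-1}$ norm at most $C_R$. Let $g=\sqrt{n_2/n_1}$. Then $g^2-1=(n_2-n_1)/n_1$ and $g'=(g^2-1)'/(2g)$. Lemma 5 therefore gives
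$$S\big(M[n_2]\,\big|\,M[n_1]\big)\le C_R\|n_1-n_2\|_{\mathrm H^1}^2 .$$
Exchange the indices, add, and apply Lemma 4. ∎

## 4. Regularity of the potential: proof of Theorem 1(c)

For a test function $\chi$ we have $Q_A(\phi_p,\chi\phi_p)=\mu_p\int\chi\phi_p^2$. Multiplying by $w_p$ and summing gives, in $\mathrm H^{-1}$,
$$nA=\tfrac12n''+\sum_pw_p\mu_p\phi_p^2-\sum_pw_p\phi_p'^2 . \tag{12}$$
Put $W_{pq}=\phi_p\phi_q'-\phi_p'\phi_q$. Lagrange's identity reads
$$n\sum_pw_p\phi_p'^2=\tfrac14n'^2+\sum_{p<q}w_pw_qW_{pq}^2\quad\text{a.e.}$$
Hence $A$ is the Bohm potential $(\sqrt n)''/\sqrt n$ plus a remainder:
$$A=\Big(\frac{n''}{2n}-\frac{n'^2}{4n^2}\Big)+\Theta,\qquad\Theta=\frac1n\sum_pw_p\mu_p\phi_p^2-\frac1{n^2}\sum_{p<q}w_pw_qW_{pq}^2 . \tag{13}$$
By (6), $W_{pq}'=(x_p-x_q)\phi_p\phi_q$. So
$$\|W_{pq}\|_\infty\le\|W_{pq}\|_1+\|W_{pq}'\|_1\le C(x_p+x_q).$$
By (5), both sums in $\Theta$ are bounded in $L^\infty$ by $Ce^{2b}$. By (a) we may take $b\le C\kappa^4$. With (11), this gives
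$$\|\Theta\|_\infty\le e^{C\kappa^4}/\underline n .$$

If $n''\in W^{k,r}(0,1)$, the bracket in (13) belongs to $W^{k,r}(0,1)$. This settles the case $k=0$.

For the $L^2$ bound, note that $n'$ has mean zero, so $\|n'\|_\infty\le\|n''\|_2$. The bracket therefore has $L^2$ norm at most
$$\frac{\|n''\|_2}{2\underline n}+\frac{\|n'\|_\infty\|(\sqrt n)'\|_2}{2\underline n^{3/2}}\le\frac{1+\sqrt\kappa}{2\underline n}\|n''\|_2\le\frac\kappa{\underline n}\|n''\|_2 .$$

For $k\ge1$, assume inductively that $A\in W^{k-1,r}(0,1)$. The equation $\phi_p''=(A-\mu_p)\phi_p$ gives
$$\|\phi_p\|_{W^{j+2,r}}\le C_{A,k}\,x_p\|\phi_p\|_{W^{j,\infty}}\qquad(0\le j\le k-1).$$
Since $W^{j+2,r}\subset W^{j+1,\infty}$, the norms $\|\phi_p\|_{W^{k+1,r}}$ grow at most polynomially in $x_p$. The space $W^{k,r}(0,1)$ is an algebra containing $1/n$. So (5) gives $\Theta\in W^{k,r}(0,1)$, and hence $A\in W^{k,r}(0,1)$. ∎

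## 5. Well-posedness: proof of Theorem 2

Constants may now depend on $\tau$. By Theorem 1(a), Theorem 1(b) and (5), $\Phi$ is bounded and Lipschitz for the norm of $\mathcal E$ on each closed set
$$\Omega_R=\{\rho\in\mathcal E_+:\ \|\rho\|_{\mathcal E}\le R,\ n[\rho]\ge1/R\}.$$

**Step 1: local existence and uniqueness.** By Fourier series, $\|e^{-itH}u-u\|_\infty\le\omega(t)\|u\|_{\mathrm H^1}$, where
$$\omega(t)^2=\sum_{k\in\mathbb Z}\frac{|e^{-4\pi^2ik^2t}-1|^2}{1+4\pi^2k^2}\longrightarrow0\quad\text{as }t\to0.$$
For $\varrho^0\in\Omega_R$ it follows that $n[U_t\varrho^0]\ge1/R-CR\,\omega(t)$. The integral in (2) is a nonnegative operator. Hence, for small $\delta=\delta(R)$, the right side of (2) maps $C([0,\delta];\Omega_{2R})$ into itself and is a contraction.

Every mild solution stays in some $\Omega_R$ on each compact time interval, so Gronwall's lemma gives uniqueness. Let $\varrho$ be the maximal solution, defined on $[0,T^*)$, and write $M(t)=\Phi(\varrho(t))$. From (2),
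$$\partial_t(U_{-t}\varrho)=\tau^{-1}U_{-t}(M-\varrho).$$
Taking traces gives $\operatorname{Tr}\varrho(t)=\operatorname{Tr}M(t)=m$.

**Step 2: the free energy inequality.** Formula (2) writes $\varrho(t)$ as an average $\int\rho_\theta\,d\pi(\theta)$ of the operators $U_t\varrho^0$ and $U_{t-s}M(s)$, where $\pi$ is a probability measure. Let $(u_i)$ be an eigenbasis of $\varrho(t)$. Apply the scalar Jensen inequality first to $\pi$, then to the spectral measures of $\rho_\theta$:
$$\operatorname{Tr}\beta(\varrho(t))=\sum_i\beta\Big(\int(u_i,\rho_\theta u_i)\,d\pi\Big)\le\sum_i\int(u_i,\beta(\rho_\theta)u_i)\,d\pi=\int\operatorname{Tr}\beta(\rho_\theta)\,d\pi .$$
Tonelli's theorem applies because $\beta(y)\le Cy$ on bounded intervals. Since $E$ is linear and $F$ is invariant under $U_t$, we obtain
$$F(\varrho(t))\le h(t):=e^{-t/\tau}F(\varrho^0)+\frac1\tau\int_0^te^{-(t-s)/\tau}F(M(s))\,ds .$$
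By (10), almost everywhere,
$$\tau h'=F(M)-h\le F(M)-F(\varrho)=-S(\varrho|M).$$
Integrating gives
$$F(\varrho(t))+\frac1\tau\int_0^tS(\varrho(s)|M(s))\,ds\le F(\varrho^0). \tag{14}$$
In particular $F(M(t))\le F(\varrho(t))\le F(\varrho^0)$. By (9), both $\varrho(t)$ and $M(t)$ are bounded in $\mathcal E$, uniformly on $[0,T^*)$.

**Step 3: global existence.** For every $A$, $t$ and $x$,
$$n[U_tM_A](x)=\sum_pw_p\,|(e^{-itH}\phi_p)(x)|^2>0.$$
Indeed, the $\phi_p$ span a dense subspace of the form domain $\mathrm H^1$. So do the functions $e^{-itH}\phi_p$, which therefore cannot all vanish at $x$.

Suppose $T^*<\infty$, and put $t_0=T^*/2$. The function $n[U_{t-s}M(s)](x)$ is continuous and positive on the compact set $t\in[t_0,T^*]$, $s\in[0,t_0]$, $x\in\mathbb T$. Keeping only the integral over $[0,t_0]$ in (2), we get a positive lower bound for $n[\varrho(t)]$ on $[t_0,T^*)$. With Step 2, $\varrho$ stays in a single $\Omega_R$. Step 1 then extends it beyond $T^*$, a contradiction.

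**Step 4: regularity.** Let $\rho=\sum_iP_{u_i}\in\Omega_R\cap\mathcal H$. By (3), $\|(|u|^2)''\|_2\le C\|u\|_{\mathrm H^1}\|u\|_{\mathrm H^2}$. By Cauchy–Schwarz, $n[\rho]\in\mathrm H^2$ and
$$\|n[\rho]''\|_2^2\le C\|\rho\|_{\mathcal E}\|\rho\|_{\mathcal H}.$$
By (13), the potential $A$ of $\Phi(\rho)$ lies in $L^2(\mathbb T)$. Using (5) and Theorem 1(c),
$$\|\Phi(\rho)\|_{\mathcal H}=\sum_pw_p\|(1+\mu_p-A)\phi_p\|_2^2\le C_R(1+\|A\|_2^2)\le C_R(1+\|\rho\|_{\mathcal H}). \tag{15}$$

On $\mathcal E_+$ we have, with $e_k=e^{2\pi ikx}$,
$$\|\rho\|_{\mathcal H}=\sum_k(1+4\pi^2k^2)^2(e_k,\rho e_k)\in[0,\infty].$$
This functional is lower semicontinuous and commutes with integrals of nonnegative operators. So, if $\varrho^0\in\mathcal H$, the condition
$$\sup_t\|\varrho(t)\|_{\mathcal H}\le1+2\|\varrho^0\|_{\mathcal H}$$
defines a nonempty closed subset of the space used in Step 1. By (15), the contraction preserves this subset once $\delta$ is small, depending only on $R$. The fixed point therefore belongs to it. Repeating this finitely many times shows that $\varrho$ and $M$ are bounded in $\mathcal H$ on every $[0,T]$.

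The path $M$ is measurable in $\mathcal H$, being the pointwise limit of its Fourier truncations, which are continuous. Hence
$$e^{t/\tau}U_{-t}\varrho(t)=\varrho^0+\frac1\tau\int_0^te^{s/\tau}U_{-s}M(s)\,ds$$
is continuous in $\mathcal H$ and $C^1$ in $\mathcal J_1$. The space $\mathcal H$ lies in the domain of the generator of $U_t$, with $\|[H,\rho]\|_{\mathcal J_1}\le2\|\rho\|_{\mathcal H}$. The product rule now shows that $\varrho$ is a classical solution with the stated regularity. ∎

## 6. Relaxation: proof of Theorem 3

We first identify the stationary limits of Maxwellians.

**Lemma 6.** Suppose that $M_k=M[n_k]=e^{-H_{A_k}}$ is bounded in $\mathcal E$ and converges in $\mathcal J_1$ to $\sigma\ne0$. If $U_t\sigma=\sigma$ for all $t$, then $\sigma=c\,e^{-H}$ for some $c>0$.

*Proof.* The operator $\sigma$ is real and preserves the eigenspaces of $H$. So $\sigma$ and $H$ have a common real orthonormal eigenbasis. Since $\ker H$ consists of the constants, $\sigma1=c1$ for some $c\ge0$.

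*We show that $c>0$.* For real $u$, replacing $u$ by $|u|$ does not change $Q_{A_k}(u,u)$. Hence $H_{A_k}$ has a normalized ground state $\phi\ge0$. In terms of the operator norm $\|M_k\|$, it satisfies $\|M_k\|\phi^2\le n_k$. Also $1\le\|\phi\|_\infty\int\phi$. Therefore
$$(1,M_k1)\ge\|M_k\|\Big(\int\phi\Big)^2\ge\frac{\|M_k\|^2}{\|n_k\|_\infty}.$$
The right side stays away from zero, so $c>0$.

*We show that the potentials are bounded.* Since $\sigma\ge cP_1$, we have $n[\sigma]\ge c$. The $n_k$ are bounded in $\mathrm H^1$ and converge to $n[\sigma]$ in $L^1$, hence uniformly. Thus $n_k\ge c/2$ for large $k$. By Theorem 1(a), $A_k$ is bounded in $\mathrm H^{-1}$.

*We compute the eigenvalues.* Let $f$ be an element of the common eigenbasis, with $Hf=\lambda f$ and $\sigma f=wf$. Jensen's inequality gives $(f,M_kf)\ge e^{-Q_{A_k}(f,f)}$. Since $A_k$ is bounded, $w>0$.

Apply (6) to $u_k=M_k1$ and $v_k=M_kf$. These functions are bounded in $\mathrm H^1$. So they converge to $c$ and $wf$, uniformly and weakly in $\mathrm H^1$. The function $y\log y$ is continuous on $[0,\infty)$, so
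$$H_{A_k}M_k=-M_k\log M_k\longrightarrow-\sigma\log\sigma$$
in operator norm. Passing to the limit in (6), in distributions, gives
$$cw\,f''=cw\,(\log w-\log c)f .$$
Since $f''=-\lambda f$, we conclude that $w=ce^{-\lambda}$. ∎

**Proof of Theorem 3.** Write
$$\varrho-M=\sqrt\varrho\,(\sqrt\varrho-\sqrt M)+(\sqrt\varrho-\sqrt M)\sqrt M.$$
Then (8) gives $\|\varrho-M\|_{\mathcal J_1}^2\le4m\,S(\varrho|M)$. By (9), $F$ is bounded below, so (14) yields
$$\int_0^\infty\|\varrho(t)-M(t)\|_{\mathcal J_1}^2\,dt<\infty. \tag{16}$$

The orbit is bounded in $\mathcal E$. The inclusion $\mathcal E\subset\mathcal J_1$ is compact because $\Lambda^{-1}$ is compact. It therefore suffices to show that $\sigma=\varrho_g$ whenever $t_k\to\infty$ and $\varrho(t_k)\to\sigma$ in $\mathcal J_1$.

For each $t\ge0$, (16) gives
$$\varrho(t_k+t)=U_t\varrho(t_k)+\frac1\tau\int_0^tU_{t-s}(M-\varrho)(t_k+s)\,ds\longrightarrow U_t\sigma\quad\text{in }\mathcal J_1 .$$
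By (16) again, along a subsequence, $M(t_k+t)\to U_t\sigma$ in $\mathcal J_1$ for almost every $t\ge0$.

Maxwellians are real operators. Hence $U_t\sigma$ is real for almost every $t\ge0$, and by continuity for every $t\ge0$, including $t=0$. But complex conjugation $\mathcal C$ reverses time:
$$U_t\sigma=\mathcal C(U_t\sigma)\mathcal C=U_{-t}(\mathcal C\sigma\mathcal C)=U_{-t}\sigma .$$
Thus $U_{2t}\sigma=\sigma$ for all $t\ge0$, so $\sigma$ is stationary.

In particular, $\sigma$ is a $\mathcal J_1$ limit of Maxwellians $M(t_k+t)$, which are bounded in $\mathcal E$ by Step 2 of Section 5. Lemma 6 and $\operatorname{Tr}\sigma=m$ give $\sigma=\varrho_g$. ∎
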